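\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ord}{\mathrm{ord}_\infty}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On the number of linear relations between\\ $p$-adic polygamma values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of linear relations over $\Q$ between values of Diamond's $p$-adic polygamma functions. For $q=p^r\ge3$, the numbers $1,\zeta_p(2,1/q),\dots,\zeta_p(m+1,1/q)$ satisfy at most $(Cm\log(2m)/\log q)^2$ independent relations, with $C$ absolute. Their span thus has asymptotically full dimension for $m$ up to $(\log q)^{2-\varepsilon}$. The criterion of Kawashima and Po\"els, which we recover up to the constant, stops at $m\asymp\log q/\log\log q$. We also show that, for almost all primes $p$, every polygamma value of weight at most $p^c$ at a non-integral point of $\Z[1/p]$ is irrational. The proof uses non-explicit Pad\'e-type approximants, a zero estimate for the shift operator, and a determinant which is small at several primes at once.
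\end{abstract}

\noindent\textit{MSC 2020}: 11J72 (primary); 11J61, 11S80 (secondary).

\section{Introduction}

Ball and Rivoal \cite{BR} proved that the values of the Riemann zeta function at the odd integers up to $s$ span a $\Q$-vector space of dimension $\gg\log s$. Fischler \cite{F} raised this to $\sqrt{s/\log s}$, and the number of irrational values is studied in \cite{FSZ,FLSZ}. On the $p$-adic side, Calegari \cite{Cal} showed that $\zeta_2(3)$ and $\zeta_3(3)$ are irrational, and the same is known for $\zeta_2(5)$ \cite{CDT,LSZ}. Beukers \cite{Beu} treated the $p$-adic Hurwitz zeta function $\zeta_p(s,x)$ at $s=2,3$. Sprang \cite{Sp} obtained logarithmic lower bounds for the dimension spanned by $p$-adic $L$-values and Hurwitz zeta values, see also \cite{LS}.

For a prime power $q=p^r\ge3$ and an integer $m\ge1$, put
\[
 e(m,q)=\dim_\Q\big\langle 1,\zeta_p(2,1/q),\dots,\zeta_p(m+1,1/q)\big\rangle_\Q .
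\]
For $q\geq 5$ one expects $e(m,q)=m+1$ for every $m$. Bel \cite{Bel} proved this equality for $q=p$ and $\log p\ge(1+\log2)(m+1)^2$. His result was improved as follows \cite[Theorem 1.2]{KP}.

\begin{theorem}[Kawashima--Po\"els]\label{thm:KP}
There is an explicit function $\kappa(m)\sim 2m\log m$ such that $e(m,q)=m+1$ whenever $\log q>\kappa(m)$.
\end{theorem}

The same authors have since lowered the threshold for the values at odd integers \cite{KP2}, but its order of magnitude is still $m\log m$. These criteria concern only the first $O(\log q/\log\log q)$ values. We go beyond that range in two directions, and we state both before the main result. From now on $c$ and $C$ denote positive, effectively computable, absolute constants.

\begin{theorem}\label{thm:A}
For every prime power $q\ge3$ and every $m\ge1$, we have
\begin{align}
 e(m,q)&\ge m+1-\Big(\frac{Cm\log(2m)}{\log q}\Big)^2,\label{eq:A1}\\
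 e(m,q)&\ge c\,\min\Big\{m,\ \frac{\sqrt m\,\log q}{\log(2m)}\Big\}.\label{eq:A2}
\end{align}
In particular, $e(m,q)\sim m+1$ if $q\to\infty$ and $m=o\big((\log q/\log\log q)^2\big)$.
\end{theorem}

At the price of $o(m)$ exceptions, the number of independent values is therefore squared. Let $G_p$ be Diamond's log gamma function \cite{Dia} and $\omega$ the Teichm\"uller character. The polygamma functions $G_p^{(s)}$ satisfy
\begin{equation}\label{eq:Gzeta}
 G_p^{(s)}(x)=(-1)^s(s-1)!\,\omega(x)^{1-s}\zeta_p(s,x)\qquad(s\ge2)
\end{equation}
for $|x|_p\ge3$, see \cite[Proposition 11.5.6]{Co}. For irrationality, we can replace the logarithmic range by a power of $p$, for almost all $p$.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item Let $s\ge2$. Over all primes $p$ together, there are at most $s-2$ reduced fractions $x=a/p^r\in(0,1)$ with $p^r\ge s^C$ and $G_p^{(s)}(x)\in\Q$.
\item For $X\ge2$, all but at most $\sqrt X$ of the primes $p\le X$ have the following property: $G_p^{(s)}(x)$ is irrational for every $x\in\Z[1/p]\setminus\Z$ and every integer $s$ with $2\le s\le p^c$.
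\end{enumerate}
\end{theorem}

The table compares these results at the point $x=1/p$.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
 & range of $m$ & primes & conclusion\\
\hline
\cite{Bel} & $(\log p)^{1/2-\varepsilon}$ & all large $p$ & dimension $m+1$\\
\cite{KP} & $(\log p)^{1-\varepsilon}$ & all large $p$ & dimension $m+1$\\
Theorem \ref{thm:A} & $(\log p)^{2-\varepsilon}$ & all large $p$ & dimension $\sim m+1$\\
Theorem \ref{thm:B} & $p^{c}-1$ & almost all $p$ & every value irrational\\
\hline
\end{tabular}
\end{center}

\noindent\textbf{Main result.} As in \cite{KP}, we allow several shifts and an arbitrary denominator.

\begin{theorem}\label{thm:main}
Let $d,m\ge1$, let $p$ be a prime and let $\alpha_1,\dots,\alpha_d\in\Q$ be pairwise incongruent modulo $\Z$. Let $x\in\Q$ satisfy
\[
 q:=|x|_p/\max\{1,|\alpha_1|_p,\dots,|\alpha_d|_p\}>1,
\]
and let $E\ge1$ be an integer with $E\alpha_1,\dots,E\alpha_d\in\Z$ and $Ex\in\Z[1/p]$. Then $1$ and the $dm$ numbers
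\[
 G_p^{(s)}(x+\alpha_i)\qquad(1\le i\le d,\ 2\le s\le m+1)
\]
span a $\Q$-vector space of dimension at least
\[
 dm+1-\Big(\frac{C\,dm\log(2mE)}{\log q}\Big)^2 .
\]
\end{theorem}

If $\log q>Cdm\log(2mE)$, there is no relation at all. Up to the constant, this is the main theorem of \cite{KP}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:main} all follow from one inequality, Theorem \ref{thm:tech}.

\begin{remark}
We do not prove that $e(m,q)=m+1$ in the new range, nor the irrationality of any new value $\zeta_p(2k+1)$. Asai \cite{As} reports that Davidson, using a theory announced by OpenAI, has announced the algebraic independence of the Kubota--Leopoldt values at odd integers. We have not seen those manuscripts and do not use them. As reported, that statement does not cover Hurwitz values with large denominator. An extension of it to these values would supersede our bounds.
\end{remark}

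\noindent\textbf{Our strategy.} The proofs in \cite{Beu,Bel,KP} rest on explicit Pad\'e approximants to all the functions involved. We approximate only those combinations of them which take a rational value at $x$. If there are $\delta$ relations, there are $\delta$ such combinations. Their coefficients are unknown, so the approximants cannot be explicit. In this respect we follow Siegel \cite{Si} and Fischler \cite{F}.

We ask for a zero of order $T$ at infinity and evaluate at $x,x+1,\dots,x+n-1$. Moving from $x$ to $x+h$ creates harmonic sums with very large denominators. In explicit constructions these are removed by a Pochhammer factor, see \cite{BR,FSZ}. We remove them by about $mn$ linear conditions (taking $d=1$). These conditions do not involve $x$, and they are shared between the $\delta$ functions, so that polynomials of degree about $mn/\delta$ suffice. The product formula, applied to an interpolation determinant in the manner of Laurent \cite{La}, then gives
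\[
 nT\log q\ll\big(T^2+m^2n^2/\delta\big)\log(2m).
\]
The choice $T=mn/\sqrt\delta$ yields \eqref{eq:A1}. Since none of the conditions involves $x$, one determinant can serve many points and many primes, which gives Theorem \ref{thm:B}. Adding the contributions of several places is an idea going back to Bombieri \cite{Bo}.

The determinant is non-zero by a difference analogue of Shidlovsky's lemma. Difference equations are also used for non-vanishing in \cite[Section 8]{KP} and in \cite[Section 5]{FLSZ}, the latter for Hankel determinants inspired by Fauzan's work on $\zeta(5)$.

\medskip
\noindent\textbf{Outline of the article.} Section \ref{sec:not} fixes the notation and Section \ref{sec:shift} describes the subspaces stable under the shift. In Section \ref{sec:pade} we construct the approximants and prove the zero estimate. Section \ref{sec:est} contains the arithmetic and $p$-adic estimates. The theorems are proved in Section \ref{sec:proof}.

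\section{Notation}\label{sec:not}

\subsection{Laurent series}

We expand rational functions at infinity, so that $\Q(z)\subset\Q((1/z))$. For $F\in\Q((1/z))$, we denote by $[F]_+$ its polynomial part, by $\ord F$ its order in $1/z$, and by $\Res F$ the coefficient of $1/z$. The shift $\sigma F(z)=F(z+1)$ preserves $\ord$ and $\Res$. We put $d_N=\mathrm{lcm}(1,\dots,N)$ and $d_0=1$, and normalize $|p|_p=1/p$.

\subsection{The $p$-adic polygamma functions}

Let $B_k$ be the Bernoulli numbers. For $s\ge2$, set
\[
 g_s(z)=\frac1{s-1}\sum_{k\ge0}\binom{1-s}{k}B_k\,z^{1-s-k}.
\]
We use the following facts from \cite[Sections 2 and 5]{KP}, where $(-1)^{s+1}(s-1)!\,g_s$ is called $R_s$:
\begin{gather}
 g_s-\sigma g_s=z^{-s},\qquad g_s'=-s\,g_{s+1},\label{eq:gs}\\
 G_p^{(s)}(x)=(-1)^s(s-1)!\,g_s(x)\qquad(|x|_p>1).\label{eq:Gg}
\end{gather}

Fix $d,m\ge1$ and $\alpha_1,\dots,\alpha_d\in\Q$, pairwise incongruent modulo $\Z$. Put $M=d(m+1)$. Let $\cR$ be the $dm$-dimensional $\Q$-vector space of the rational functions
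\[
 \rho(z)=\sum_{i=1}^d\sum_{s=2}^{m+1}\frac{c_{i,s}(\rho)}{(z+\alpha_i)^s}\qquad(c_{i,s}(\rho)\in\Q).
\]
To each of them we attach the series $f_\rho(z)=\sum_{i,s}c_{i,s}(\rho)\,g_s(z+\alpha_i)$. By \eqref{eq:gs},
\begin{equation}\label{eq:diff}
 f_\rho-\sigma f_\rho=\rho .
\end{equation}

For a prime $p$, put $A_p=\max\{1,|\alpha_1|_p,\dots,|\alpha_d|_p\}$. Let $\cA_p$ be the ring of series $\sum_\nu a_\nu z^{-\nu}\in\Q((1/z))$ with $|a_\nu|_p=O(A_p^\nu)$. Its elements define analytic functions on $|z|_p>A_p$, compatibly with products, derivatives and integer shifts. It contains $\cR$. Since $|B_k|_p\le p$, it also contains every $f_\rho$, and the value of $f_\rho$ at a point $x$ of this domain is $\sum c_{i,s}(\rho)g_s(x+\alpha_i)$.

\section{Properties of the shift operator}\label{sec:shift}

\begin{lemma}\label{lem:stable}
Let $\rho_1,\dots,\rho_\delta\in\cR$ be linearly independent over $\Q$, and put $f_w=f_{\rho_w}$. Then $1,f_1,\dots,f_\delta$ are linearly independent over $\Q(z)$. Every non-zero $\sigma$-stable $\Q(z)$-subspace of their span contains $1$.
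\end{lemma}

\begin{proof}
Let $\mathbf e_0,\dots,\mathbf e_\delta$ be the standard basis of $\Q(z)^{\delta+1}$. Let $\sigma$ act semi-linearly by $\sigma\mathbf e_0=\mathbf e_0$ and $\sigma\mathbf e_w=\mathbf e_w-\rho_w\mathbf e_0$. We claim that any non-zero $\sigma$-stable subspace $U$ contains $\mathbf e_0$.

Choose a non-zero $u=\sum_{w=0}^\delta r_w\mathbf e_w\in U$ with as few non-zero coordinates among $r_1,\dots,r_\delta$ as possible. If there are none, the claim holds. Otherwise we may assume that one of them is $1$. Then $\sigma u-u\in U$ has fewer such coordinates, so it is zero. Hence $r_1,\dots,r_\delta$ are constants, and
\[
 \sigma r_0-r_0=\sum_{w\ge1}r_w\rho_w=:\rho\ne0 .
\]
Fix $(i,s)$. Sum the coefficients of $(z-\xi)^{-s}$ in the partial fraction decomposition over all $\xi\in-\alpha_i+\Z$. For $\sigma r_0-r_0$ the sum telescopes to $0$. For $\rho$ it equals $c_{i,s}(\rho)$, because the $\alpha_i$ are incongruent. Thus $\rho=0$, and this contradiction proves the claim.

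By \eqref{eq:diff}, the map $\mathbf e_0\mapsto1$, $\mathbf e_w\mapsto f_w$ commutes with $\sigma$. Its kernel is $\sigma$-stable and does not contain $\mathbf e_0$, so it is zero. Both assertions follow.
\end{proof}

For $R\in\Q[z,t]$, let $\Sigma R$ be the polynomial determined by
\[
 \Sigma R(z,t)-\Sigma R(z,t-1)=R(z,t),\qquad \Sigma R(z,0)=0.
\]
For $Q\in\Q[z]$, put $\widetilde Q(z,t)=(Q(z)-Q(t))/(z-t)$.

\begin{lemma}\label{lem:formulas}
Let $\rho\in\cR$, $R\in\Q[t]$, $Q\in\Q[z]$ and $h\in\Z$. Then
\begin{align}
 \Res\big(R(z)f_\rho(z)\big)&=\sum_{i,s}\frac{c_{i,s}(\rho)}{(s-1)!}\,(\partial_t^{s-1}\Sigma R)(-\alpha_i),\label{eq:f1}\\
 [Q(z)f_\rho(z)]_+&=\sum_{i,s}\frac{c_{i,s}(\rho)}{(s-1)!}\,(\partial_t^{s-1}\Sigma\widetilde Q)(z,-\alpha_i),\label{eq:f2}\\
 [Q(z)\rho(z-h)]_+&=\sum_{i,s}\frac{c_{i,s}(\rho)}{(s-1)!}\,(\partial_t^{s-1}\widetilde Q)(z,h-\alpha_i).\label{eq:f3}
\end{align}
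\end{lemma}

\begin{proof}
Write $S=\Sigma R$. Since $\Res$ is $\sigma$-invariant, \eqref{eq:diff} gives
\[
 \Res(Rf_\rho)=\Res\big(S\cdot(f_\rho-\sigma f_\rho)\big)=\Res(S\rho).
\]
This is the sum of the residues of $S\rho$ at its finite poles, which is \eqref{eq:f1}. Checking on monomials $Q$, we see that $[Qf_\rho]_+$ is the coefficient of $1/t$ in $\widetilde Q(z,t)f_\rho(t)$. So \eqref{eq:f2} follows from \eqref{eq:f1}. For \eqref{eq:f3}, differentiate the identity $[Q(z)/(z-t)]_+=\widetilde Q(z,t)$ with respect to $t$.
\end{proof}

\section{Construction of Pad\'e-type approximants}\label{sec:pade}

\subsection{Data and parameters}\label{sec:data}

Let $K,b,E$ be positive integers and let $q>1$ be real. Let $p_1,\dots,p_K$ be primes, not necessarily distinct. Let $x_1,\dots,x_K\in\Q$ be pairwise incongruent modulo $\Z$. Assume that, for all $i$ and $j$,
\begin{equation}\label{eq:hyp}
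 E\alpha_i\in\Z,\qquad Ex_j\in\Z[1/p_j],\qquad |x_j|_{p_j}\ge qA_{p_j}.
\end{equation}
A series is always evaluated $p_j$-adically at the points of $x_j+\Z$. Define
\[
 \cW=\big\{\rho\in\cR\ ;\ f_\rho^{(k)}(x_j)\in\Q\ \text{ for }1\le j\le K,\ 0\le k<b\big\},\qquad\delta=\dim_\Q\cW .
\]
Suppose that $\delta\ge1$. Fix a basis $\rho_1,\dots,\rho_\delta$ of $\cW$ and write $f_w=f_{\rho_w}$. Put
\[
 B=Kb,\qquad \tau=\frac{M+B}{\sqrt\delta},\qquad\gamma=\frac{M+B+\tau+1}{\delta}.
\]
All these data stay fixed while an integer $n$ tends to infinity. We set $T=\lceil\tau n\rceil$ and $D=\lceil\gamma n\rceil$. As $\delta<M$, we have $D\ge n$.

\subsection{The approximants}

Let $\cE$ be the space of vectors $\bQ=(Q_1,\dots,Q_\delta)$ of polynomials in $\Q[z]$ of degree less than $D$. For $\bQ\in\cE$ and $h\ge1$, put
\[
 P_\bQ=\Big[\sum_wQ_wf_w\Big]_+,\quad F_\bQ=\sum_wQ_wf_w-P_\bQ,\quad S_{\bQ,h}(z)=\sum_wQ_w(z)\rho_w(z-h).
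\]
Iterating \eqref{eq:diff}, we obtain for every $h\ge0$
\begin{equation}\label{eq:transport}
 F_\bQ(z)=\sum_wQ_w(z)f_w(z-h)-\sum_{\ell=1}^hS_{\bQ,\ell}(z)-P_\bQ(z).
\end{equation}

\begin{definition}
For $N\ge0$, let $V(N)$ be the space of the $\bQ\in\cE$ such that
\[
 \ord F_\bQ>T\qquad\text{and}\qquad S_{\bQ,h}\in\Q[z]\quad(1\le h\le N).
\]
Let $V_0(N)$ be the subspace of $V(N)$ on which all the numbers
\begin{equation}\label{eq:jets}
 F_\bQ^{(k)}(x_j+h)\qquad(1\le j\le K,\ 0\le h<N,\ 0\le k<b)
\end{equation}
vanish.
\end{definition}

The numbers \eqref{eq:jets} are rational, by \eqref{eq:transport} and the definition of $\cW$. Each $S_{\bQ,h}$ has at most $d$ poles, at fixed points and of order at most $m+1$. Hence $V_0(N)$ is cut out in $\cE$ by at most $T+(M+B)N$ linear equations over $\Q$.

\subsection{The zero estimate}

\begin{proposition}\label{prop:zero}
For large $n$, the map $V(n)\to\Q^{Bn}$ given by the numbers \eqref{eq:jets}, with $N=n$, is surjective.
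\end{proposition}

\begin{proof}
For large $n$ we have $\delta D>T+(M+B)(n+\delta)$. So there is a non-zero $\bQ\in V_0(n+\delta)$. By Lemma \ref{lem:stable}, the series $F=F_\bQ$ is non-zero.

We first check that $\sigma$ maps $V_0(N)$ into $V_0(N-1)$ for $N\ge1$. For $\mathbf R\in V_0(N)$, equation \eqref{eq:diff} gives
\[
 \sigma F_{\mathbf R}=\sum_w(\sigma R_w)f_w-\sigma S_{\mathbf R,1}-\sigma P_{\mathbf R}.
\]
The last two terms are polynomials and $\ord\,\sigma F_{\mathbf R}>T$, so $\sigma F_{\mathbf R}=F_{\sigma\mathbf R}$. Together with $S_{\sigma\mathbf R,h}=\sigma S_{\mathbf R,h+1}$, this shows that $\sigma\mathbf R\in V_0(N-1)$. In particular, $\sigma^k\bQ\in V_0(n)$ and $\sigma^kF=F_{\sigma^k\bQ}$ for $0\le k\le\delta$.

All the $\sigma^kF$ lie in a $\Q(z)$-vector space of dimension $\delta+1$. Hence the span of $F,\sigma F,\dots,\sigma^\delta F$ is $\sigma$-stable. By Lemma \ref{lem:stable}, there are $r_k\in\Q(z)$ with
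\[
 1=\sum_{k=0}^\delta r_k\,\sigma^kF .
\]
Let $P\in\Q[z]$ be arbitrary. Write $Pr_k=u_k+v_k$ with $u_k\in\Q[z]$ and $\ord v_k\ge1$, and put
\begin{equation}\label{eq:G}
 G=P-\sum_ku_k\,\sigma^kF=\sum_kv_k\,\sigma^kF,\qquad \bQ^*=-\sum_ku_k\,\sigma^k\bQ .
\end{equation}
Comparing the coefficients of the $f_w$ in the two expressions for $G$, we find $\bQ^*=\sum_kv_k\sigma^k\bQ$. So the polynomials $Q_w^*$ have degree less than $D$, that is, $\bQ^*\in\cE$.

The second expression for $G$ gives $\ord G>T$. The first shows that $G-\sum_wQ^*_wf_w$ is a polynomial. Hence $G=F_{\bQ^*}$. Moreover $S_{\bQ^*,h}=-\sum_ku_kS_{\sigma^k\bQ,h}$ is a polynomial for $1\le h\le n$. Thus $\bQ^*\in V(n)$.

Finally, by \eqref{eq:G}, $G-P$ vanishes to order at least $b$ at each $x_j+h$ with $0\le h<n$. These are $Kn$ distinct rational numbers and $P$ is arbitrary, so Hermite interpolation completes the proof.
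\end{proof}

\section{Estimates}\label{sec:est}

We keep the notation of Section \ref{sec:pade} and put $\lambda=\log(2(m+b)E)$. The constants $C_1,C_2,\dots$ are absolute, whereas the meaning of ``large $n$'' may depend on the data. As a basis of $\cE$ we take the vectors with one entry equal to $\binom za$, $0\le a<D$, and all other entries zero. We consider three families of linear forms $\cE\to\Q$.

\begin{itemize}
\item[(I)] The $Mn$ coefficients of $(z-h+\alpha_i)^{-k}$ in the partial fraction decomposition of $S_{\bQ,h}$, for $1\le h\le n$, $1\le i\le d$, $1\le k\le m+1$.
\item[(II)] The $T$ forms $\Res\big(\binom zkF_\bQ\big)$, for $0\le k<T$.
\item[(III)] The $Bn$ forms
\[
 L_{j,h,k}(\bQ)=\frac{d^k}{dz^k}\Big(\sum_wQ_w(z)f_w(z-h)-\sum_{\ell=1}^h[S_{\bQ,\ell}]_+-P_\bQ\Big)\Big|_{z=x_j+h},
\]
for $1\le j\le K$, $0\le h<n$, $0\le k<b$.
\end{itemize}
The forms (II) span the same space as the coefficients of $z^{-1},\dots,z^{-T}$ in $F_\bQ$. So the common kernel of (I) and (II) is $V(n)$. By \eqref{eq:transport}, on all of $\cE$,
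\begin{equation}\label{eq:LF}
 L_{j,h,k}(\bQ)-F_\bQ^{(k)}(x_j+h)\ \text{ is a linear combination of forms (I).}
\end{equation}

\subsection{Operations on polynomials}

\begin{definition}
Let $N\ge1$ and let $\cP\subset\Q[z,t]$ consist of polynomials of degree at most $N$ in each variable. We say that $\cP$ has \emph{$N$-size at most $H$} if there is an integer $\kappa$ with $1\le\kappa\le H$ such that, for all $R\in\cP$, the values of $\kappa R$ on $\{0,\dots,N\}^2$ are integers of absolute value at most $H$.
\end{definition}

Put $d_{N,r}=\prod_{j=1}^rd_{\lfloor N/j\rfloor}$. The denominator in (i) below comes from Shidlovsky's trick, which is also used in \cite[Section 9]{KP}.

\begin{lemma}\label{lem:size}
Let $\cP$ have $N$-size at most $H$, with multiplier $\kappa$, and let $r\ge1$.
\begin{enumerate}
\item The set of all $\partial_z^iR$ with $R\in\cP$ and $0\le i\le r$ has $N$-size at most $16^N(N+1)^{r+1}d_{N,r}H$. The same holds for $\partial_t$.
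\item If $\cP\subset\Q[z]$, the set of all $\widetilde R$ has $N$-size at most $16^N(N+1)^2d_NH$.
\item If $\deg_tR<N$ for all $R\in\cP$, the set of all $\Sigma R$ has $N$-size at most $NH$.
\item Let $\cO$ be $\Z$ or $\Z[1/p]$. Let $\xi,\eta\in E^{-1}\cO$ with $|\xi|,|\eta|\le2N$, and let $R\in\cP$. Then $\kappa E^{4N}R(\xi,\eta)$ lies in $\cO$ and has absolute value at most $(N+1)^2(4E)^{4N}H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the forward difference operator. The coefficients of a polynomial in the basis $\binom zi\binom tj$ are its iterated differences at $(0,0)$. Those of $\kappa R$ are therefore integers bounded by $4^NH$. Conversely, integer coefficients bounded by $H'$ give integer values bounded by $4^NH'$ on the grid.

(i) On polynomials of degree at most $N$ we have $\partial^i=\log^i(1+\Delta)=\sum_{k\le N}\theta_{i,k}\Delta^k$, where
\[
 \theta_{i,k}=(-1)^{k-i}\sum_{\substack{k_1+\dots+k_i=k\\ k_1,\dots,k_i\ge1}}\frac1{k_1\cdots k_i}.
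\]
The $j$-th largest of $k_1,\dots,k_i$ is at most $N/j$, so $d_{N,r}\theta_{i,k}\in\Z$. Also $|\theta_{i,k}|\le(N+1)^r$. Since $\Delta$ only shifts the coefficients in the binomial basis, the bound follows, with multiplier $\kappa d_{N,r}$.

(ii) Use the multiplier $\kappa d_N$. Off the diagonal of the grid, $z-t$ divides $d_N$ and the values are bounded by $2d_NH$. On the diagonal, $\widetilde R=R'$ and we apply (i) with $r=1$.

(iii) On the grid, $\Sigma R(z,t)=\sum_{u=1}^tR(z,u)$.

(iv) For $i\le N$ we have $|\binom\xi i|\le\binom{2N+i-1}{i}\le8^N$. Let $\ell$ be a prime which is not invertible in $\cO$. If $\ell\nmid E$, then $\xi\in\Z_\ell$ and so $\binom\xi i\in\Z_\ell$. If $\ell\mid E$, then $E^i\,i!\binom\xi i$ and $E^i/i!$ both lie in $\Z_\ell$. Hence $E^{2i}\binom\xi i\in\cO$. The same holds for $\eta$, and it remains to expand $\kappa R$ in the binomial basis.
\end{proof}

\subsection{Denominators and absolute values of the linear forms}

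\begin{proposition}\label{prop:height}
For large $n$, each form \textup{(I)}, \textup{(II)}, \textup{(III)} has a positive integer multiple whose values on the basis of $\cE$ have the following properties.
\begin{enumerate}
\item They lie in $\Z$ for \textup{(I)} and \textup{(II)}, and in $\Z[1/p_j]$ for $L_{j,h,k}$.
\item Their absolute values are at most $e^{C_1\lambda D}$ for \textup{(I)} and \textup{(III)}, and at most $e^{C_1\lambda(D+T)}$ for \textup{(II)}.
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $r$, the prime number theorem gives $\log d_{N,r}\le(1+\log r+o(1))N$. Suppose that $r\le m+b$ and that $N$ is large. Then each of the four operations in Lemma \ref{lem:size} costs a factor at most $e^{C_2\lambda N}$. All the points $-\alpha_i$, $h-\alpha_i$ and $x_j+h$ used below have absolute value at most $2D$ for large $n$. Consider the basis vector with entry $Q=\binom za$ in position $w$. The set of these polynomials $Q$ has $D$-size at most $2^D$.

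A form (I) takes the value $\sum_{s\ge k}c_{i,s}(\rho_w)Q^{(s-k)}(h-\alpha_i)/(s-k)!$. We apply (i) and (iv) of Lemma \ref{lem:size} with $N=D$ and $\cO=\Z$.

A form (II) takes the value $\Res(Rf_w)$, where $R(t)=\binom tk\binom ta$. For $N=D+T$, these polynomials have degree less than $N$ and $N$-size at most $4^N$. We use \eqref{eq:f1} and apply (iii), (i) and (iv) with $\cO=\Z$.

For a form (III), we use the Leibniz rule in the first term, \eqref{eq:f3} in the second and \eqref{eq:f2} in the third. This writes its value as a combination of $O(n)$ numbers of the form
\[
 Q^{(k')}(\xi),\qquad(\partial_z^k\partial_t^{s-1}\widetilde Q)(\xi,\ell-\alpha_i),\qquad(\partial_z^k\partial_t^{s-1}\Sigma\widetilde Q)(\xi,-\alpha_i),
\]
where $\xi=x_j+h$ and $k'\le k$. Each is obtained from $Q$ by at most five operations of Lemma \ref{lem:size}, with $N=D$ and $\cO=\Z[1/p_j]$. We take the product of the three resulting multipliers.

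In all three cases the coefficients of the combination come from a finite set of rational numbers independent of $n$. Indeed, they are built from the $c_{i,s}(\rho_w)$, factorials, binomial coefficients and the rational numbers $f_w^{(k')}(x_j)$, $k'<b$. Clearing their denominators and summing costs a factor $O(n)$.
\end{proof}

It is essential that the bound for (I) and (III) involves neither $T$ nor $q$.

\subsection{$p$-adic absolute values of the linear forms}

\begin{proposition}\label{prop:padic}
Let $p=p_j$. After subtracting from $L_{j,h,k}$ a suitable $\Q_p$-linear combination of forms \textup{(I)} and \textup{(II)}, its values on the basis of $\cE$ have $p$-adic absolute value at most $c_0(2E)^Dq^{-T}$. Here $c_0$ depends on the data but not on $n$.
\end{proposition}

\begin{proof}
Write $F_\bQ=\sum_{\nu\ge1}a_\nu(\bQ)z^{-\nu}$. The forms $a_1,\dots,a_T$ are combinations of forms (II). By \eqref{eq:LF}, it is therefore enough to bound the $k$-th derivative of $\sum_{\nu>T}a_\nu(\bQ)z^{-\nu}$ at $\xi=x_j+h$.

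The coefficients of $\binom za$ have $p$-adic absolute value at most $|a!|_p^{-1}\le2^a$. Since $f_w\in\cA_p$ and $A_p\le E$, every basis vector satisfies
\[
 |a_\nu(\bQ)|_p\le c_0\,2^DA_p^{\nu+D}\le c_0(2E)^DA_p^\nu .
\]
By \eqref{eq:hyp}, $|\xi|_p=|x_j|_p\ge qA_p>1$. The $k$-th derivative of $z^{-\nu}$ at $\xi$ thus has absolute value at most $(qA_p)^{-\nu}$. The result follows.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

We first prove a stronger form of Theorem \ref{thm:main}, which allows several points, several primes and derivatives.

\begin{theorem}\label{thm:tech}
There is an absolute constant $C_0$ such that, under the hypotheses of Section \ref{sec:data},
\[
 \sqrt\delta\,\log q\le C_0\Big(1+\frac{dm}{Kb}\Big)\log\big(2(m+b)E\big).
\]
\end{theorem}

\begin{proof}
We may assume that $\delta\ge1$. Let $n$ be large, and replace each linear form by the multiple given by Proposition \ref{prop:height}. Choose a maximal linearly independent subfamily of the forms (I) and (II). Its common kernel is $V(n)$. By \eqref{eq:LF} and Proposition \ref{prop:zero}, the $Bn$ forms (III) are linearly independent on $V(n)$. The chosen subfamily together with all the forms (III) is therefore linearly independent.

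Take the matrix whose rows are the values of these forms on the basis of $\cE$. It has a non-zero minor $\Theta$ which uses all the rows, and $\Theta\in\Z[1/(p_1\cdots p_K)]$. There are $O(n)$ rows, so Proposition \ref{prop:height} gives
\begin{equation}\label{eq:arch}
 \log|\Theta|\le C_1\lambda\big((M+B)nD+T(D+T)\big)+O(n\log n).
\end{equation}

Let $p$ be one of the primes $p_j$. Every form (I) or (II) is a combination of the chosen ones. We may thus modify each row $L_{j,h,k}$ with $p_j=p$ as in Proposition \ref{prop:padic} without changing $\Theta$. The integer multipliers do not increase $p$-adic absolute values, and all the other rows have entries in $\Z_p$. Multiplying over the distinct primes among $p_1,\dots,p_K$, we get
\begin{equation}\label{eq:fin}
 \prod_p|\Theta|_p\le\big(c_0(2E)^Dq^{-T}\big)^{Bn}.
\end{equation}

By the product formula, $|\Theta|\prod_p|\Theta|_p\ge1$. We insert \eqref{eq:arch} and \eqref{eq:fin}, take logarithms, divide by $n^2$ and let $n\to\infty$. As $\log(2E)\le\lambda$, this gives
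\[
 B\tau\log q\le(C_1+1)\lambda\big((M+B+\tau)\gamma+\tau^2\big).
\]
Since $\tau\le M+B$, we have $(M+B+\tau)\gamma\le6(M+B)^2/\delta=6\tau^2$. Hence
\[
 B\log q\le7(C_1+1)\lambda\,\frac{M+B}{\sqrt\delta},
\]
and we conclude with $M\le2dm$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take $K=b=1$, $p_1=p$ and $x_1=x$. Then $\cW$ is the kernel of the map $\cR\to\Q_p/\Q$, $\rho\mapsto f_\rho(x)$. By \eqref{eq:Gg}, the dimension in the statement equals $dm+1-\delta$. Theorem \ref{thm:tech} gives $\sqrt\delta\log q\le4C_0\,dm\log(2mE)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}}]
Take $d=E=1$, $\alpha_1=0$ and $x=1/q$. Here $\omega(x)=x$ is rational. By \eqref{eq:Gzeta} and \eqref{eq:Gg}, $e=e(m,q)$ is the dimension of the span of $1,g_2(x),\dots,g_{m+1}(x)$. So \eqref{eq:A1} is a case of Theorem \ref{thm:main}, and it implies the last assertion of the theorem.

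For \eqref{eq:A2}, we may assume that $m\ge8e$. Put $m'=\lfloor m/2\rfloor$ and $b=\lfloor m'/(2e)\rfloor$. Then $b\ge1$, $m'/b\le4e$ and $m'+b\le m$. We apply Theorem \ref{thm:tech} with $m'$ in place of $m$, with $K=1$ and with this $b$. By \eqref{eq:gs}, the values $f_\rho^{(k)}(x)$ with $k<b$ lie in the above span. Each of the $b$ conditions $f_\rho^{(k)}(x)\in\Q$ is therefore given by at most $e-1$ linear equations on $\rho$. Hence $\delta\ge m'-be\ge m'/2\ge m/8$, and
\[
 \sqrt{m/8}\,\log q\le C_0(1+4e)\log(2m)\le5C_0\,e\log(2m).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:B}}]
(i) Take $C>4C_0$, and suppose that there are $K=s-1$ such fractions $x_j$. They are pairwise incongruent modulo $\Z$. Let $p_j$ be the prime dividing the denominator of $x_j$. We apply Theorem \ref{thm:tech} with $d=b=E=1$, $\alpha_1=0$, $m=s-1$ and $q=s^C$. By \eqref{eq:Gg}, $z^{-s}\in\cW$, so $\delta\ge1$. Hence
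\[
 C\log s\le2C_0\log(2s)\le4C_0\log s,
\]
which is a contradiction.

(ii) Take $c=\min\{1/C,1/4\}$. By \eqref{eq:gs} and \eqref{eq:Gg}, the rationality of $G_p^{(s)}(x)$ depends only on $x$ modulo $\Z$. A prime $p\le X$ without the stated property therefore provides a pair $(s,x)$ counted in (i), with $s\le p^c\le X^{1/4}$. Distinct primes provide distinct pairs. By (i), there are at most $\sum_{2\le s\le X^{1/4}}(s-2)\le\sqrt X$ such pairs.
\end{proof}

\end{document}
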